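\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^N}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\let\le=\leqslant
\let\ge=\geqslant
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
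\numberwithin{equation}{section}

\begin{document}

\title[Stability of the minimal mass classification]
{Quantitative stability of the classification of minimal mass blow-up
for an $L^2$ critical inhomogeneous NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
i\partial_t u+\Delta u+|x|^{-b}|u|^{\frac{4-2b}{N}}u=0,
\qquad N\ge1,\quad 0<b<\min\{2,N\}.
\]
We prove that a blow-up solution whose mass exceeds the minimal mass by
$\delta\le1$ lies, at every time, within $C\delta^\theta$ in $L^2$ of an explicit
minimal mass blow-up solution. The constants do not depend on the solution, and
no symmetry or spectral assumption is made. For $N+4b<8$ we obtain the optimal
exponent $\theta=1/2$. The case $\delta=0$ is the classification theorem of Combet
and Genoud.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study blow-up solutions, at and above the minimal mass, of the
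inhomogeneous nonlinear Schr\"odinger equation
\begin{equation}\label{inls}
i\partial_t u+\Delta u+|x|^{-b}|u|^{p-1}u=0,\quad u(0,\cdot)=u_0,
\end{equation}
where $x\in\rn$, $N\ge1$, $0<b<\min\{2,N\}$, and $p=1+\frac{4-2b}{N}$ is the $L^2$
critical power. The flow preserves the \emph{mass} $\|u\|_{L^2}^2$ and, for data in
$H^1(\rn)$, the \emph{energy}
\[
E(u)=\frac12\int|\nabla u|^2\diff x-\frac1{p+1}\int|x|^{-b}|u|^{p+1}\diff x.
\]
Let $\psi$ be the \emph{ground state}, that is, the positive radial $H^1$ solution of
$\Delta\psi-\psi+|x|^{-b}\psi^p=0$. Genoud~\cite{g12} proved that $E(\psi)=0$ and
\begin{equation}\label{GN}
E(f)\ge\frac12\|\nabla f\|_{L^2}^2
\Big(1-\big(\|f\|_{L^2}/\|\psi\|_{L^2}\big)^{p-1}\Big),\quad f\in H^1(\rn).
\end{equation}
Hence an $H^1$ solution can only blow up if its \emph{mass excess}
\[
\delta(u_0)=\|u_0\|_{L^2}^2-\|\psi\|_{L^2}^2
\]
is non-negative. The pseudo-conformal images of the standing wave $e^{it}\psi$,
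\[
S_{T,\lambda_0,\gamma_0}(t,x)=e^{i\gamma_0}e^{i\frac{\lambda_0^2}{T-t}}
e^{-i\frac{|x|^2}{4(T-t)}}\Big(\frac{\lambda_0}{T-t}\Big)^{N/2}
\psi\Big(\frac{\lambda_0x}{T-t}\Big),
\]
have zero mass excess and blow up at time $T$. Combet and Genoud~\cite{cg} showed
that no other $H^1$ solution has these two properties.

Our main result turns this uniqueness statement into an inequality which holds for
all blow-up solutions. We fix once and for all an exponent $\theta$ such that
\[
\theta=\tfrac12\quad\text{if }p>\tfrac32,\qquad\qquad
0<\theta<p-1\quad\text{if }p\le\tfrac32 .
\]
The condition $p>3/2$ is equivalent to $N+4b<8$.

\begin{theorem}\label{main.thm}
There exists $C=C(N,b,\theta)$ with the following property. Let $u$ be an $H^1$
solution of~\eqref{inls} which blows up at a finite time $T>0$, and let
$\delta=\delta(u_0)$. Then, for every $t\in[0,T)$, there exist $T'\in(t,T]$,
$\lambda_0>0$ and $\gamma_0\in\R$ such that
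\begin{equation}\label{main.eq}
\|u(t)-S_{T',\lambda_0,\gamma_0}(t)\|_{L^2}\le C\big(\delta^\theta+\delta^{1/2}\big).
\end{equation}
\end{theorem}

For $\delta=0$ we find $u_0=S_{T',\lambda_0,\gamma_0}(0)$, and then $T'=T$ by
uniqueness, so we recover~\cite[Theorem~1]{cg}. The constant
in~\eqref{main.eq} involves neither the energy nor the $H^1$ norm of $u_0$, and $t$
need not be close to $T$. For no values of $N$ and $b$ can the right-hand side be
replaced by $o(\delta^{1/2})$ as $\delta\to0$; see Proposition~\ref{sharp.prop}. Thus
the theorem is optimal when $N+4b<8$, which includes every $b$ in dimension one. We
do not know whether $\theta=1/2$ is also admissible when $N+4b\ge8$.

The uniformity of $C$ comes from the fact that the proof takes place in $L^2$, where
\eqref{inls} is locally well-posed (see Section~\ref{cauchy.sec}). Let
$\psi_\lambda=\lambda^{-N/2}\psi(\cdot/\lambda)$ and
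\[
\cG=\{e^{i\gamma}\psi_\lambda:\gamma\in\R,\ \lambda>0\},\qquad
\cM=\{e^{i\kappa|x|^2}f:\kappa\in\R,\ f\in\cG\},
\]
and let $\dist$ denote the distance in $L^2(\rn)$.

\begin{theorem}\label{L2.thm}
Let $u$ be the maximal solution of~\eqref{inls} with data $u_0\in L^2(\rn)$, and let
$I$ be its interval of existence.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For every $\eta_1>0$ there exists $\eta_2>0$, independent of $u$, such that
$\dist(u_0,\cM)\le\eta_2$ implies $\sup_{t\in I}\dist(u(t),\cM)\le\eta_1$.
\item There exist $\eta_0,C>0$, independent of $u$, such that if
$\dist(u_0,\cM)\le\eta_0$, then either $I=\R$ and $u$ scatters in both time
directions, or
\[
\delta(u_0)\ge0\quad\text{and}\quad\sup_{t\in I}\dist(u(t),\cM)\le C\delta(u_0)^\theta .
\]
\end{enumerate}
\end{theorem}

In particular, near $\cM$, the condition
$\|u_0\|_{L^2}^2<\|\psi\|_{L^2}^2+c\dist(u_0,\cM)^{1/\theta}$ implies global existence
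and scattering.

In the case $b=0$, minimal mass blow-up was classified by Merle~\cite{m93} in $H^1$,
and by Dodson~\cite{d23,d24} in $L^2$ for $N\le15$. Slightly above the minimal mass,
Merle and Rapha\"el~\cite{mr} described $H^1$ solutions close to the blow-up time,
under a spectral hypothesis on a virial quadratic form. Colliander and
Rapha\"el~\cite{cr} treated rough perturbations of that regime.

For $b>0$, a second proof of the theorem of~\cite{cg} is given in~\cite{cc}. When
$N\ge3$ and $b<\min\{2,N/2\}$, Liu, Miao and Zheng~\cite{lmz} proved scattering for
all $L^2$ data with $\delta(u_0)<0$. If moreover $b>1/2$, Liu~\cite{liu} proved that a
forward global $H^1$ solution with $\delta(u_0)=0$ either scatters or is a standing
wave. These two results concern $\delta(u_0)\le0$. They do not assume closeness to
$\cM$, so they are not contained in Theorem~\ref{L2.thm}, and we do not use them. We
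are not aware of an earlier estimate of the form~\eqref{main.eq}.

Our proof has three ingredients. The first is a virial inequality for the modulation
parameters, in the spirit of~\cite{mr,d23}. As it is averaged in time, it only requires
Weinstein's coercivity property~\cite{w85}. It shows that a solution which remains near
$\cM$ for a long time comes very close to $\cM$ at some time. The second is an almost
conservation law for a truncated energy, which propagates this information. Truncated
energies were used near solitons in~\cite{ckstt,cr}, and at the critical regularity,
together with long-time Strichartz estimates, in~\cite{d15,d23}; see also~\cite{wang}.
Here both the coefficient and the power are non-smooth, so we truncate in the
\emph{time} frequency. The idea of trading space regularity for time regularity goes
back to Kato~\cite{k87}, and we estimate the errors by a commutator formula of the type
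used by Constantin, E and Titi~\cite{cet}. The resulting bound deteriorates when the
solution spreads out. The third ingredient removes this loss by using the energy in two
pseudo-conformal frames at once.

Sections~\ref{cauchy.sec} and~\ref{coerc.sec} contain the linear estimates and the
coercivity properties. The virial inequality is proved in Section~\ref{virial.sec} and
the energy estimate in Section~\ref{energy.sec}. The theorems and the optimality
statement are proved in Section~\ref{proof.sec}.

\begin{notation}
We set $\alpha=p-1$, $q=p+1$, $a=\min\{\alpha,1\}$, $\sigma=\min\{\alpha,\frac12\}$ and
$\Lambda=\frac N2+x\cdot\nabla$. We write $(f,g)=\re\int f\bar g$,
$\|\cdot\|_2=\|\cdot\|_{L^2}$, $X=L^q(|x|^{-b}\mathrm{d}x)$ and
$\jp{x}=(1+|x|^2)^{1/2}$. The nonlinearity is $F(z)=|x|^{-b}|z|^\alpha z$. Its real
derivative $F'(z)$ is symmetric, and
\begin{equation}\label{holder}
|F'(z)-F'(z')|\lesssim|x|^{-b}(|z|+|z'|)^{\alpha-a}|z-z'|^a .
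\end{equation}
We fix an even $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.
Unless otherwise stated, the constants $c$, $C$ and those implicit in $\lesssim$,
$\approx$ depend only on $N,b,\theta$.
\end{notation}

\section{Cauchy problem and smoothing estimates}\label{cauchy.sec}

Let $\rho=q$ if $N=1$. If $N\ge2$, let $\rho\in(2,q]$ be close to $2$; it will be fixed
in Section~\ref{proof.sec} in terms of $N,b,\theta$. We set $\iota=1-2/\rho$ and always
assume that $\iota<a$. Define $r<\infty$ by $\frac2\rho+\frac Nr=\frac N2$ and, for an
interval $I$,
\[
\cZ(I)=L^\rho(I;L^{r,2}),\quad \cS(I)=L^\infty(I;L^2)\cap\cZ(I),\quad
\cN(I)=L^1(I;L^2)+L^{\rho'}(I;L^{r',2}),
\]
where $L^{r,2}\supset H^1$ is the Lorentz space. We omit $I$ when $I=\R$. The Strichartz
estimates~\cite[Theorem~10.1]{kt} read
$\|h\|_{\cS(I)}\lesssim\|h(t_0)\|_2+\|(i\partial_t+\Delta)h\|_{\cN(I)}$ for $t_0\in I$.

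Let $(\rho_1,r_1)$ be the admissible pair with $\rho_1=\alpha/\iota\ge q$. Then
$\cS\subset L^{\rho_1}L^{r_1}$, $\frac1{\rho'}=\frac\alpha{\rho_1}+\frac1\rho$ and
$\frac1{r'}=\frac bN+\frac\alpha{r_1}+\frac1r$. Since $|x|^{-b}\in L^{N/b,\infty}$,
H\"older's inequality gives
\begin{equation}\label{tri}
\big\||x|^{-b}|f_1|^{\alpha-a}|f_2|^ag\big\|_{L^{\rho'}(I;L^{r',2})}
\lesssim\|f_1\|_{\cS(I)}^{\alpha-a}\|f_2\|_{\cS(I)}^a\|g\|_{\cZ(I)},
\end{equation}
where only the $L^{\rho_1}L^{r_1}$ norms of $f_1,f_2$ are used. In particular,
$\|f\|_{L^q(I;X)}\lesssim\|f\|_{\cS(I)}$.

As in~\cite{at}, the usual contraction and subdivision arguments now apply. Each
$u_0\in L^2$ generates a unique maximal solution in $C_tL^2\cap\cZ_{\rm loc}$, and its
mass is conserved. If its $\cZ$ norm is finite up to one end of its interval of
existence, then this end is infinite and $u$ \emph{scatters} there, that is,
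$e^{-it\Delta}u(t)$ converges in $L^2$. Moreover, for every $A>0$,
\begin{equation}\label{stab}
\|u-e^{it}\psi\|_{\cS([-A,A])}\le C_A\|u_0-\psi\|_2
\end{equation}
as soon as $\|u_0-\psi\|_2$ is small enough in terms of $A$.

If $\ell(t)$ is a positive affine function on a time interval, the pseudo-conformal
symmetry~\cite[Lemma~9]{cg} and scaling show that
\begin{equation}\label{frame}
u_\ell(t_\ell,x/\ell)=\ell^{N/2}e^{-i\frac{\ell'|x|^2}{4\ell}}u(t,x),\qquad
\frac{\mathrm{d}t_\ell}{\mathrm{d}t}=\ell^{-2},
\end{equation}
defines another solution. We call it $u$ \emph{in the frame} $\ell$. This transformation
preserves $\cM$, the $L^2$ norm and the $\cZ$ norm.

We shall also need local smoothing. Let $W=|x|^{-b}\jp{x}^{b-2}$,
\[
\cY(I)=L^2(I\times\rn;W\mathrm{d}x\,\mathrm{d}t),\qquad \tn{f}=\|f\|_\cS+\|f\|_\cY,
\]
and let $\cY^*$ be the dual space, with weight $1/W$. H\"older's inequality gives
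$\|f\|_{L^2(W)}\lesssim\|f\|_X$. Therefore
\begin{equation}\label{YS}
\|f\|_{\cY(I)}\lesssim\|f\|_{\cS(I)}\quad\text{if }|I|\lesssim1 .
\end{equation}
Let $\Pi_K=1-\chi(|\nabla|/K)$ for $K\ge1$. There exists $c>0$ such that
\[
\|e^{it\Delta}\Pi_Kf\|_\cY\lesssim K^{-c}\|f\|_2,\qquad
\Big\|\int_0^te^{i(t-t')\Delta}\Pi_Kg(t')\diff t'\Big\|_\cY\lesssim K^{-c}\|g\|_{\cY^*}.
\]
Indeed, if $N=1$ then $W\in L^1$. The free evolution gains half a derivative from $L^2$
to $L^\infty_xL^2_t$, and the Duhamel operator gains one derivative from $L^1_xL^2_t$ to
$L^\infty_xL^2_t$; see~\cite{kpv}. If $N\ge2$, choose $\mu\in(\frac12,1)$ with $2\mu\ge b$,
so that $W\lesssim|x|^{-2\mu}$. By~\cite{ky,sug}, the free evolution gains $1-\mu$
derivatives from $L^2$ to $L^2_{t,x}(|x|^{-2\mu})$, and the Duhamel operator gains $2-2\mu$
derivatives from $L^2_{t,x}(|x|^{2\mu})$ to $L^2_{t,x}(|x|^{-2\mu})$. Finally,
$|\nabla|^{-k}\Pi_K$ has norm $O(K^{-k})$ on $L^2(|x|^{-2\mu})$ for $k>0$, the weight
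being in the class $A_2$.

Suppose now that $\nu=\nu(t)$ is real and bounded, and that
\begin{equation}\label{lin}
(i\partial_t+\Delta-\nu)h=g_1+g_2 .
\end{equation}
The term $\nu h$ is removed by a time-dependent phase. Duality and the Christ--Kiselev
lemma~\cite{ck}, which applies as $\rho'<2<\rho$, then give
\begin{equation}\label{kato}
\begin{aligned}
\|\Pi_Kh\|_\cS&\lesssim\|h(0)\|_2+\|g_1\|_\cN+K^{-c}\|g_2\|_{\cY^*},\\
\|\Pi_Kh\|_\cY&\lesssim K^{-c}\big(\|h(0)\|_2+\|g_1\|_\cN+\|g_2\|_{\cY^*}\big).
\end{aligned}
\end{equation}
By the \emph{spectrum} of a function we mean the support of its Fourier transform in
time.

\begin{lemma}\label{hf.lem}
For all $B,\kappa>0$ there exist $n_0$ and $C_{B,\kappa}$ such that the following holds.
If $|\nu|\le B$, and if $h\in L^\infty(\R;L^2)$ solves~\eqref{lin} on $\R$ and has no
spectrum in $(-n_0,n_0)$, then
\[
\tn{h}\le C_{B,\kappa}\big(\|h(0)\|_2+\|g_1\|_\cN\big)+\kappa\|g_2\|_{\cY^*}.
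\]
\end{lemma}

\begin{proof}
For $K$ large, \eqref{kato} gives the required bound for $\Pi_Kh$. Let
$f=(1-\Pi_K)h$, let $n_0>8K^2$, and let $k$ have Fourier transform $\chi(4\,\cdot/n_0)$,
so that $\int k=1$. Comparing Fourier supports, we see that
$\int k(\tau)e^{i\tau\Delta}f(t-\tau)\diff\tau=0$. Hence
$f(t)=\int k(\tau)[f(t)-e^{i\tau\Delta}f(t-\tau)]\diff\tau$, and Duhamel's formula gives
\[
\|f(t)\|_2\lesssim\int\jp{n_0(t-t')}^{-2}
\Big(B\|f(t')\|_2+\|(1-\Pi_K)(g_1+g_2)(t')\|_2\Big)\diff t' .
\]
For $n_0\gg B$ the first term is eliminated by iteration, since $f$ is bounded in $L^2$.
By Bernstein's inequality, a compactly supported smooth multiplier maps $L^2$ to
$L^{r,2}\cap L^2(W)$, and the dual spaces to $L^2$. Young's inequality in time now yields
\[
\tn{f}\le C_K\|f\|_{(L^2\cap L^\infty)(\R;L^2)}
\le C_K'\big(\|g_1\|_\cN+n_0^{-1/2}\|g_2\|_{\cY^*}\big),
\]
and it suffices to take $n_0$ large.
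\end{proof}

\section{Coercivity near the ground state}\label{coerc.sec}

The ground state is continuous, radially non-increasing and smooth away from the origin;
see~\cite{gs,g12} and the references therein. The radial equation gives
$\psi'=O(|x|^{1-b})$ and $\psi''=O(|x|^{-b})$ at the origin. By comparison, for every
$\kappa>0$, the function $\psi$ and its first two derivatives are
$O(e^{-(1-\kappa)|x|})$ at infinity, and $\psi\ge c_\kappa e^{-(1+\kappa)|x|}$.

Let $V=|x|^{-b}\psi^\alpha$ and $L=-\Delta+1-F'(\psi)$. Then $Lw=L_+\re w+iL_-\im w$, where
$L_+=-\Delta+1-pV$ and $L_-=-\Delta+1-V$ have essential spectrum $[1,\infty)$. We have
\begin{equation}\label{alg}
L_-\psi=0,\quad L_-(|x|^2\psi)=-4\Lambda\psi,\quad L_+\Lambda\psi=-2\psi,\quad
L_+\psi=-\alpha V\psi .
\end{equation}
Since $\psi>0$, the operator $L_-$ is non-negative with kernel $\R\psi$. By~\eqref{GN},
$\psi$ minimizes $E$ at fixed mass, so $L_+\ge0$ on $\psi^\perp$. Non-degeneracy results
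for $L_+$ go back to~\cite{dbf,gs}. We include a proof for all $N$ and $b$, whose radial
part is the argument of~\cite{cgnt}.

\begin{lemma}
The kernel of $L_+$ is trivial.
\end{lemma}

\begin{proof}
Let $L_{+,k}$ be the restriction of $L_+$ to spherical harmonics of degree $k$ (to even
or odd functions if $N=1$). We have $L_{+,1}\ge0$, so there is no kernel for $k\ge2$. A
non-zero element $f$ of the kernel of $L_{+,1}$ is a first eigenfunction, so we may assume
$f>0$. At the origin, $f=O(|x|)$ and $f'=O(1)$. We pair $f$ with the identity
$L_{+,1}\psi'=-b|x|^{-b-1}\psi^p$. The boundary terms at the origin are $O(|x|^{N-b})$, so
$\int|x|^{-b-1}\psi^pf=0$, which is absurd.

As $L_+$ has exactly one negative eigenvalue, a non-zero radial element $f$ of its kernel
changes sign exactly once, at some radius $r_0$. By~\eqref{alg}, $f$ is orthogonal to
$(V-V(r_0))\psi$. This is impossible, because $V$ is strictly decreasing.
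\end{proof}

We may thus define $\phi=L_+^{-1}(|x|^2\psi)$. It is radial and obeys the same upper bounds
as $\psi$, for the same reasons. From~\eqref{alg},
\[
(\Lambda\psi,\psi)=0,\quad(\Lambda\psi,|x|^2\psi)=-\|x\psi\|_2^2,\quad
(\phi,\psi)=\tfrac12\|x\psi\|_2^2 .
\]
If $f\perp\psi$ and $(L_+f,f)=0$, then $L_+f\in\R\psi$, and so $f\in\R\Lambda\psi$. Since
$\int V|f|^2$ is weakly continuous on $H^1$, it follows as in~\cite{w85} that
\begin{equation}\label{coer}
(Lw,w)\ge c\|w\|_{H^1}^2-C\cO(w),\qquad
\cO(w):=(w,\psi)^2+(w,|x|^2\psi)^2+(w,i\phi)^2 .
\end{equation}

Let $H_\nu(f)=E(f)+\frac\nu2\delta(f)$. By~\eqref{holder} and the inequality
$\|w\|_X^q\lesssim\|w\|_2^\alpha\|\nabla w\|_2^2$,
\begin{equation}\label{expand}
H_1(\psi+w)=\tfrac12(Lw,w)+O\big(\|w\|_2^a\|w\|_{H^1}^2\big)\quad\text{if }\|w\|_2\le1 .
\end{equation}
Note that $\nabla w$ need not be small here.

\begin{lemma}\label{coer.lem}
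Let $f\in H^1$ and $\lambda\gtrsim1$. If $\|f-\psi_\lambda\|_2+|\nu-\lambda^{-2}|\le\eps$
and $\eps$ is small enough, then
\[
\dist(f,\cG)^2\lesssim\lambda^2\big(H_\nu(f)_++\eps|\delta(f)|\big).
\]
\end{lemma}

\begin{proof}
The implicit function theorem gives $\mu=\lambda(1+O(\eps))$ and $\gamma$ such that
$w=e^{-i\gamma}\mu^{N/2}f(\mu\,\cdot)-\psi$ is $O(\eps)$ in $L^2$ and orthogonal to
$|x|^2\psi$ and $i\phi$. Since $2(w,\psi)=\delta(f)-\|w\|_2^2$, \eqref{coer}
and~\eqref{expand} yield
\[
\mu^2H_{\mu^{-2}}(f)=H_1(\psi+w)\ge c\|w\|_2^2-C\delta(f)^2 .
\]
We conclude by using $|\nu-\mu^{-2}|+|\delta(f)|\lesssim\eps$.
\end{proof}

\section{Modulation and virial inequality}\label{virial.sec}

In this section $u$ is an $L^2$ solution with mass excess $\delta$, and
\begin{equation}\label{near}
\dist(u(t),\cM)\le\eta\quad\text{for all }t\in I,
\end{equation}
where $I$ is an interval and $\eta>0$ is a small constant. We write
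\begin{equation}\label{decomp}
u(t,x)=\lambda^{-N/2}e^{i\gamma+i\beta|y|^2/4}(\psi+w)(y),\qquad y=x/\lambda,
\end{equation}
with orthogonality conditions as in~\cite{rs}:
\begin{equation}\label{orth}
(w,|y|^2\psi)=(w,i\Lambda\psi)=(w,i\phi)=0 .
\end{equation}
The transformations in~\eqref{decomp} form a group of isometries of $L^2$, and they tend
weakly to zero as $|\log\lambda|+|\beta|\to\infty$. The matrix obtained by pairing
$\Lambda\psi$, $i|y|^2\psi$, $i\psi$ with the three functions in~\eqref{orth} is triangular
and invertible. Hence the implicit function theorem provides unique continuous parameters
($\gamma$ modulo $2\pi$) such that $\|w\|_2\approx\dist(u,\cM)$. Near $\psi$ they are
Lipschitz functions of $u\in L^2$. They are absolutely continuous in $t$, because the
functions in~\eqref{orth} lie in $X$ and have their Laplacians in $X^*+L^2$.

We introduce the rescaled time $s$ by $\mathrm{d}s=\lambda^{-2}\mathrm{d}t$, and we denote
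by $|I|_s$ the length of $I$ in this variable. We set
\[
d=\big(\|w\|_2^2+|\delta|\big)^{1/2}\lesssim\sqrt\eta,\qquad e=(\beta^2+d^2)^{1/2}.
\]
If $e$ is small, then $\dist(u,\cG)\approx|\beta|+\|w\|_2$. In the frame $\ell$, the
quantities $w,\gamma,s,d$ are unchanged, while $\lambda$ and $\beta$ become
\begin{equation}\label{param}
\lambda_\ell=\lambda/\ell,\qquad\beta_\ell=\beta-\lambda^2\ell'/\ell .
\end{equation}
A direct calculation gives
\begin{equation}\label{weq}
i\partial_sw-Lw+R(w)=\Big(im_1\Lambda+\frac{m_2}4|y|^2+m_3\Big)(\psi+w),
\end{equation}
where $R(w)=F(\psi+w)-F(\psi)-F'(\psi)w$ and where
\[
m_1=\lambda_s/\lambda-\beta,\qquad m_2=\beta_s-\beta^2-2\beta m_1,\qquad m_3=\gamma_s-1
\]
do not depend on the frame. We write $m=(m_1,m_2,m_3)$.

\begin{lemma}\label{local.lem}
Let $A\ge1$ and let $\eta$ be small enough in terms of $A$. Let $s_0$ be a value of $s$ on
$I$, and let $J$ be the part of $I$ where $|s-s_0|\le A$. Then, with constants depending
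on $A$:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $d\approx d(s_0)$ on $J$, $\|u\|_{\cZ(J)}\lesssim1$ and
$\int_J|m|\diff s\lesssim d(s_0)^2$.
\item If $s$ takes the value $s_0+A$ on $I$, then $\beta(s_0)\le2/A$. If it takes the value
$s_0-A$, then $\beta(s_0)\ge-2/A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0$ correspond to $s_0$. Consider the \emph{local frame}, given by
$\ell(t_0)=\lambda(t_0)$ and $\ell'=\beta(t_0)/\lambda(t_0)$. After a time translation and a
phase rotation, $u_\ell(0)=\psi+w(s_0)$. By~\eqref{stab}, $\lambda_\ell=1+O(\eta)$ as long as
$|t_\ell|\le2A$. Since $\lambda=\ell\lambda_\ell$, the function $\ell$ cannot reach zero in
$I$ during this time. Thus the frame is defined on all of $J$, and
$t_\ell=(1+O(\eta))(s-s_0)$ there. If $\beta(s_0)>0$, then
$t_\ell\le\int_{t_0}^\infty\ell^{-2}\diff t=1/\beta(s_0)$. This and the symmetric bound
prove (ii).

Estimate~\eqref{stab} also gives the first two assertions of (i), and
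$\|w\|_{L^q_s(J;X)}\lesssim d(s_0)$. Next,
$|R(w)|\lesssim|y|^{-b}(\psi^{\alpha-1}|w|^2+\mathbf 1_{p>2}|w|^p)$. If $Z$ is one of
$i|y|^2\psi$, $\Lambda\psi$, $\phi$, then $\psi^{\alpha-1}Z$ decays exponentially, so that
$|(R(w),Z)|\lesssim\|w\|_X^2+\mathbf 1_{p>2}\|w\|_X^p$. We pair~\eqref{weq} with these three
functions. By~\eqref{alg} and~\eqref{orth}, the only linear term remaining on the left is
$-(Lw,\Lambda\psi)=2(w,\psi)=\delta-\|w\|_2^2$. The resulting system for $m$ is invertible,
and the bound on $\int_J|m|$ follows.
\end{proof}

We record the result of the pairing with $\Lambda\psi$:
\begin{equation}\label{m2}
\tfrac14\|y\psi\|_2^2\,m_2=\|w\|_2^2-\delta-(R(w),\Lambda\psi)+O(|m|\,d).
\end{equation}
The quadratic part of $(R(w),\Lambda\psi)$ is
\[
Q(w)=\frac\alpha2\Big(\frac{\Lambda\psi}\psi F'(\psi)w,w\Big).
\]
More precisely, treating the regions $|w|\le\psi/2$ and $|w|>\psi/2$ separately, we see that
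$R(w)$ differs from its quadratic part by at most
$C|y|^{-b}(\psi^{\alpha-1-a/2}|w|^{2+a/2}+\mathbf 1_{p>2}|w|^p)$. Therefore
\begin{equation}\label{RQ}
|(R(w),\Lambda\psi)-Q(w)|\lesssim\|w\|_X^{2+a/2}+\mathbf 1_{p>2}\|w\|_X^p .
\end{equation}
The coefficients of $Q$ are $|y|^{-b}$ times continuous, exponentially decaying functions.
In particular, $Q$ is bounded on $L^2(W)$. We shall only need a bound for its averages along
the linearized flow.

\begin{lemma}\label{linvir.lem}
There exists $c_1\in(0,1)$ such that every solution $z\in\cS_{\rm loc}$ of
$i\partial_tz=Lz$ satisfies, for all $t'<t''$,
\[
\int_{t'}^{t''}Q(z)\diff t\le\int_{t'}^{t''}\Big((1-c_1)\|z\|_2^2+C\cO(z)\Big)\diff t
+C\big(\|z(t')\|_2^2+\|z(t'')\|_2^2\big).
\]
\end{lemma}

\begin{proof}
By~\eqref{tri}, $\|z\|_{\cS([t-2,t+2])}\lesssim\|z(t)\|_2$ for all $t$. Let $f$ be the
convolution of $z$ in time with a non-negative mollifier of width $\kappa<1$. It solves the
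same equation. Since $(1-\Delta)f=i\partial_tf+F'(\psi)f$, the function $f$ is smooth in $t$
with values in $H^1$, and $\|f(t)\|_{H^1}\le C_\kappa\|z(t)\|_2$.

On $[t-1,t+2]$, the $\cY$ norm of $\Pi_Kz$ is $O(K^{-c}\|z(t)\|_2)$ by~\eqref{kato}, while
$(1-\Pi_K)z$ has a time derivative of size $C_K\|z(t)\|_2$ in $L^{\rho'}L^2$. Hence
\begin{equation}\label{moll}
\|z-f\|_{\cY([t,t+1])}\le o(1)\|z(t)\|_2\quad\text{as }\kappa\to0,
\end{equation}
uniformly in $z$ and $t$.

Let $\Phi=n^2\Phi_1(\cdot/n)$, where $\Phi_1$ is smooth, radial and convex, equal to
$|y|^2/2$ for $|y|\le2$, and affine in $|y|$ for large $|y|$. Let
$\mathcal B=(if,\nabla\Phi\cdot\nabla f)$, so that $|\mathcal B|\le C_{n,\kappa}\|z\|_2^2$.
The usual virial calculation gives
\[
\tfrac12\mathcal B'=\re\int\Phi''(\nabla f,\nabla\bar f)-\tfrac14\int\Delta^2\Phi\,|f|^2
+\tfrac12\big((\nabla\Phi\cdot\nabla[F'(\psi)])f,f\big).
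\]
To justify it, one cuts off the vector field $\nabla\Phi$ on a small ball around the origin.
The errors are controlled by the integral of $|\nabla f|^2+V|f|^2+|\partial_tf|^2$ over this
ball, which tends to zero with the radius.

Since $b+N\alpha/2=2$, we have
$y\cdot\nabla[F'(\psi)]=(\alpha\Lambda\psi/\psi-2)F'(\psi)$. Set $f_n=\chi(|y|/n)f$. Using the
convexity of $\Phi$ and the decay of $\psi$ and $\phi$, and then~\eqref{coer}, we obtain
\begin{align*}
\tfrac12\mathcal B'&\ge(Lf_n,f_n)-\|f_n\|_2^2+Q(f)-o(1)\|f\|_2^2\\
&\ge Q(f)-(1-c+o(1))\|f\|_2^2-C\cO(f)
\end{align*}
as $n\to\infty$, with $c\in(0,1)$. We fix $n$ large and integrate in time. By Jensen's
inequality, $f$ may be replaced by $z$ in the last two terms, up to boundary terms.
By~\eqref{moll}, the same is true for $Q(f)$, with an additional error
$o(1)\int\|z\|_2^2$. We conclude by fixing $\kappa$ small.
\end{proof}

\begin{proposition}\label{riccati.prop}
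There exists $\beta_0>0$ such that, if $\eta$ is small enough and $|\beta|\le\beta_0$ on
$[s_1,s_2]$, then
\begin{equation}\label{riccati}
\beta(s_2)-\beta(s_1)\ge c\int_{s_1}^{s_2}e^2\diff s-C\delta_+(s_2-s_1)
-C\big(d(s_1)^2+d(s_2)^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $A\ge1$ and consider first an interval $[s',s'']$ of length at most $A$. We work in the
local frame at $s'$ and write $d'=d(s')$. The symbol $o(\cdot)$ refers to $\eta\to0$ with $A$
fixed. By Lemma~\ref{local.lem}, $|\beta|+|\lambda-1|+|\gamma-t|\le C_Ad'^2$ on this interval.

Let $z$ solve $i\partial_tz=Lz$ with $z(0)=w(s')$. By~\eqref{holder}, \eqref{tri}
and~\eqref{stab}, $e^{-it}u-\psi-z=o(d')$ in $\cS$. Thus, up to $o(d')$ in
$L^\infty L^2\cap L^qX$, the function $w$ is obtained from $z$ by a
transformation as in~\eqref{decomp} whose parameters tend to those of the identity. It
follows that $\|w\|_2=\|z\|_2+o(d')$ and that $Q(w)-Q(z)=o(d'^2)$ in $L^1_s$. Since
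$(w,\psi)=O(d^2)$, \eqref{orth} also gives $\cO(z)=o(d'^2)$.

We insert Lemma~\ref{linvir.lem} and~\eqref{RQ} into~\eqref{m2}, and use
$c_1\|w\|_2^2-\delta\ge c_1d^2-2\delta_+$. For $\eta$ small in terms of $A$, this yields
\begin{equation}\label{m2int}
\int_{s'}^{s''}m_2\diff s\ge c\int_{s'}^{s''}d^2\diff s-C\delta_+(s''-s')
-C\big(d(s')^2+d(s'')^2\big),
\end{equation}
where $c$ and $C$ do not depend on $A$.

Now divide $[s_1,s_2]$ at the points of an arithmetic progression of step $A$. By averaging
over its position, we can ensure that the sum of $d^2$ over the interior division points is
at most $A^{-1}\int_{s_1}^{s_2}d^2$. We fix $A$ large and add up the
inequalities~\eqref{m2int}. This proves~\eqref{m2int} on $[s_1,s_2]$, with $c/2$ in place of
$c$. Finally, $\beta_s=\beta^2+2\beta m_1+m_2$ and
$\int_{s_1}^{s_2}|m_1|\lesssim\int_{s_1}^{s_2}d^2+d(s_1)^2$, so that~\eqref{riccati} holds if
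$\beta_0$ is small.
\end{proof}

From now on, $\eta$ is fixed so that Proposition~\ref{riccati.prop} holds, and so that
Lemma~\ref{local.lem} holds with $A=2/\beta_0$.

\section{Almost conservation of the energy}\label{energy.sec}

Let $\eps_0$ and $\eps$ be small positive numbers, and let $\Omega$ be a large dyadic number.
They represent an initial size, an \emph{a priori} bound, and a time frequency. We assume that
\begin{equation}\label{cond}
\Omega\eps_0\le\eps\le\Omega^{1+\sigma}\eps_0,\qquad
\Theta\,\eps^{1-1/\rho}\le\Omega^{1+\sigma}\eps_0,\qquad\text{where }\
\Theta=(\log\Omega)^2\eps^a\eps_0^{-\iota}.
\end{equation}
Since $\sigma\le1/2$, this implies $\Omega^{-2}\eps\le\eps_0$ and
$\Omega^{-2}\eps^2\le\Omega\eps_0^2$.

\begin{proposition}\label{energy.prop}
Let $B\ge1$. Assume~\eqref{cond}, with $\eps$, $\Theta$ and $1/\Omega$ small enough in terms
of $B$. Let $u$ satisfy~\eqref{near} on $I=[0,t_1]$, with
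\[
\lambda(0)=1,\qquad e(0)\le B\eps_0,\qquad\sup_Ie\le\eps,\qquad|I|_s\le B/\eps_0 .
\]
Then $e(t_1)^2\le C_B\,\lambda(t_1)^2\,\Omega\eps_0^2$, where $C_B$ does not depend on
$\eps_0$, $\eps$ or $\Omega$.
\end{proposition}

\begin{proof}
All constants may depend on $B$. We proceed in four steps.

\medskip
\noindent\emph{Step 1: Removal of the phase and extension to $\R$.}
We have $|\delta|\lesssim\eps_0^2$, so~\eqref{riccati} and Lemma~\ref{local.lem} give
\[
\int_I(e^2+|m|)\diff s\lesssim\eps\quad\text{and}\quad\beta\ge-C\eps_0-Cd^2 .
\]
Hence the negative part of $(\log\lambda)_s=\beta+m_1$ has a bounded integral. It follows
that $\lambda\gtrsim1$ and that $\lambda^{-2}$ has bounded total variation. Moreover, $e$
varies by at most a constant factor on intervals of unit length in $s$.

We may assume $\gamma(0)=0$. We extend $\lambda$ by $\lambda_-=1$ for $t<0$ and by
$\lambda_+=\lambda(t_1)$ for $t>t_1$. We extend $\gamma$ and $s$ continuously, with derivative
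$\lambda^{-2}$ outside $I$. Let $\Gamma$ be the convolution of $\gamma(t)$ with a fixed even
mollifier supported in $[-1,1]$, and let $\nu=\Gamma'$. Then $\Gamma=\gamma$ outside
$[-1,t_1+1]$. We have
\[
\partial_t\gamma=\lambda^{-2}(1+m_3\mathbf 1_I),\qquad
\partial_t\lambda^{-2}=-2\lambda^{-4}(\beta+m_1)\mathbf 1_I .
\]
The terms containing $m$ are $O(\eps)$ in $L^1_t$, and $\lambda^{-4}\beta\mathbf 1_I$ has total
variation $O(\eps)$. Therefore
\begin{equation}\label{nu}
\|\nu\|_{L^\infty}+\|\nu'\|_{L^1}\lesssim1,\qquad
\|\nu''\|_{L^1}+\|\nu'\|_{L^\infty}+\|\nu-\lambda^{-2}\|_{L^\infty}\lesssim\eps .
\end{equation}

For $j\in\mathbb Z$, let $I_j=\{t:j\le s\le j+1\}$ and let $\lambda_j$ be the value of
$\lambda$ at $s=j$. Then $|I_j|\approx\lambda_j^2\gtrsim1$. If $I_j$ meets $[-3,t_1+3]$, let
$e_j$ be the value of $e$ at a point of $I$ nearest to $I_j$. Otherwise let $e_j=0$. At most
$C/\eps_0$ of the $e_j$ are non-zero, and
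\[
e_j\le\eps,\qquad\sum_je_j^2\lesssim\eps,\qquad
|\Gamma-\gamma|+|\lambda/\lambda_j-1|\lesssim e_j\ \text{ on }I_j .
\]

Let $\zeta(t)$ be a cut-off with uniformly bounded derivatives, equal to $1$ on $[-2,t_1+2]$
and supported in $[-3,t_1+3]$. We define $\wt v$ and $v$ on $\R$ by $\wt v=e^{-i\Gamma}u$ on
$I$ and
\begin{equation}\label{vt}
(i\partial_t+\Delta-\nu)\wt v+F(v)=0,\qquad v=\zeta\wt v+(1-\zeta)\psi_{\lambda(t)} .
\end{equation}
Since $\lambda_\pm\gtrsim1$, this problem is solved on $[-3,0]$ and $[t_1,t_1+3]$ by the
argument giving~\eqref{stab}. Beyond these intervals, $\wt v-\psi_{\lambda_\pm}$ is a free wave
up to a phase. We have $v=\wt v=e^{-i\Gamma}u$ on $[-2,t_1+2]$, and
\begin{gather}
\|v-\psi_{\lambda_j}\|_{\cS(I_j)}\lesssim e_j,\qquad
\|\wt v-\psi_{\lambda_j}\|_{\cS(I_j)}\lesssim\eps,\label{win}\\
\|v-\psi\|_{\cS([-2,1])}+\|\nu-1\|_{L^\infty([-2,1])}\lesssim\eps_0 .\label{init}
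\end{gather}
Furthermore,
\begin{equation}\label{veq}
(i\partial_t+\Delta-\nu)v+F(v)=g_\zeta
:=(1-\zeta)\big(F(v)-F(\psi_{\lambda})\big)+i\zeta'(\wt v-\psi_{\lambda}),
\end{equation}
where $g_\zeta$ is supported in $[-3,-2]\cup[t_1+2,t_1+3]$ and $\|g_\zeta\|_\cN\lesssim\eps$.

\medskip
\noindent\emph{Step 2: High time frequencies.}
For dyadic $n\ge1$, let $P_n=\chi(-i\partial_t/n)$. It is the convolution with
$k_n=nk(n\,\cdot)$, where $k$ is an even Schwartz function with $\int k=1$. Set
$h_n=(1-P_n)v$ and $\wt h_n=(1-P_n)\wt v$. We claim that, for a suitable dyadic constant
$n_1$,
\begin{equation}\label{claim}
A:=\max_{n_1\le n\le\Omega}(n/\Omega)^{1+\sigma}\big(\tn{h_n}+\tn{\wt h_n}\big)\lesssim\eps_0 .
\end{equation}
We shall apply Lemma~\ref{hf.lem} to the equation
\begin{equation}\label{heq}
(i\partial_t+\Delta-\nu)\wt h_n=-(1-P_n)F(v)-[P_n,\nu]\wt v .
\end{equation}
As $v$ and $\nu$ do not depend on $t$ near $\pm\infty$, both $h_n$ and the right-hand side
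of~\eqref{heq} decay rapidly in time. The lemma therefore shows that $A$ is finite.

Write $D_\tau f=f(\cdot-\tau)-f$. By~\eqref{win},
$\|D_\tau v\|_{\cS(J)}+\|D_\tau\wt v\|_{\cS(J)}\lesssim\eps\jp\tau$ for every interval $J$ of
unit length in $t$. We decompose
\begin{equation}\label{LP}
v=P_{n_1}v+\sum_{n_1<l\le\Omega}(h_{l/2}-h_l)+h_\Omega ,
\end{equation}
the sum being dyadic, and likewise for $\wt v$. The term of index $l$ has spectrum in
$[-2l,2l]$. Bernstein's inequality in time and~\eqref{cond} give
\begin{equation}\label{diff}
\|D_\tau v\|_{\cS(J)}+\|D_\tau\wt v\|_{\cS(J)}
\lesssim\jp{\Omega\tau}\,\Omega^\sigma(n_1\eps_0+A).
\end{equation}
For any scalar function $\mu(t)$, we have
\begin{equation}\label{comm}
[P_n,\mu]f=\int k_n(\tau)\,D_\tau\mu\,D_\tau f\diff\tau+(P_n\mu-\mu)f .
\end{equation}
By~\eqref{nu}, $\|D_\tau\nu\|_{L^1}\lesssim|\tau|$ and
$\|P_n\nu-\nu\|_{L^1}\lesssim n^{-2}\eps$. Hence, for $n\le\Omega$,
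\begin{equation}\label{commnu}
\|[P_n,\nu]v\|_{L^1L^2}+\|[P_n,\nu]\wt v\|_{L^1L^2}
\lesssim n^{-2}\Omega^{1+\sigma}(n_1\eps_0+A).
\end{equation}
Next, split $1-\zeta=\zeta_-+\zeta_+$ into its left and right parts. Then
\[
h_n-\zeta\wt h_n=\sum_\pm[P_n,\zeta_\pm](\wt v-\psi_{\lambda_\pm}).
\]
Let $\varpi(t)=\jp t^{-2}+\jp{t-t_1}^{-2}$. By~\eqref{diff}, \eqref{comm} and the rapid decay
of $k$, the $\cS([t,t+1])$ norm of this sum is at most $\varpi(t)$ times the right-hand side
of~\eqref{commnu}. Using~\eqref{YS}, and~\eqref{init} for the value at $t=0$, we get
\begin{equation}\label{ends}
\tn{h_n-\zeta\wt h_n}\lesssim n^{-2}\Omega^{1+\sigma}(n_1\eps_0+A),\qquad
\|\wt h_n(0)\|_2\lesssim\eps_0+n^{-2}\eps .
\end{equation}

We turn to the nonlinear term, for which we use the identity
\begin{equation}\label{CET}
\begin{gathered}
(1-P_n)F(v)=F'(v)h_n-G_n,\\
G_n=\int k_n(\tau)\big[F(v+D_\tau v)-F(v)-F'(v)D_\tau v\big]\diff\tau .
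\end{gathered}
\end{equation}
Let $[f]$ be the $\ell^{a/\iota}$ norm of the sequence $\|f\|_{\cS(I_j)}$, and let $[f]_\infty$
be its supremum. A translation by $\tau$ increases these norms by a factor at most $C\jp\tau$.
By~\eqref{tri} and H\"older's inequality in $j$,
\begin{equation}\label{triglob}
\big\||x|^{-b}|f_1|^{\alpha-a}|f_2|^ag\big\|_{L^{\rho'}L^{r',2}}
\lesssim[f_1]_\infty^{\alpha-a}[f_2]^a\|g\|_\cZ .
\end{equation}
From~\eqref{win}, we have $[v]_\infty\lesssim1$ and
\begin{equation}\label{sums}
[v-\psi_{\lambda(t)}]+\jp\tau^{-2}[D_\tau v]\lesssim\eps\eps_0^{-\iota/a},\qquad
\|D_\tau v\|_\cZ\lesssim\jp\tau\eps^{1-1/\rho}.
\end{equation}
Since $\lambda\gtrsim1$, we have $|F'(v)|\lesssim W+|x|^{-b}|v-\psi_{\lambda}|^\alpha$. Thus, for
any $f$,
\begin{equation}\label{split}
F'(v)f=g_1+g_2,\qquad\|g_1\|_\cN\lesssim\Theta\|f\|_\cZ,\quad\|g_2\|_{\cY^*}\lesssim\|f\|_\cY .
\end{equation}

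To estimate $G_n$, let $\cR(f)$ be the supremum of
$\||x|^{-b}|f_1|^{\alpha-a}|f|^{1+a}\|_{L^{\rho'}L^{r',2}}$ over $[f_1]_\infty\le1$. Let $f$ be
one of the $O(\log\Omega)$ terms of~\eqref{LP}, and let $l$ be its index (so $l=n_1$ for the first
term and $l=\Omega$ for the last). By~\eqref{sums} and the definition of $A$,
\[
[D_\tau f]\lesssim\jp\tau^2\min\{1,l|\tau|\}\,\eps\eps_0^{-\iota/a},\qquad
\|D_\tau f\|_\cZ\lesssim\jp\tau\min\{1,l|\tau|\}\,b_l,
\]
where $b_l=\eps^{1-1/\rho}$ for the first term and $b_l=A(\Omega/l)^{1+\sigma}$ for the others.
We apply~\eqref{triglob} to each $D_\tau f$ separately, which costs a factor $(\log\Omega)^a$.
Using $\min\{1,l|\tau|\}^{1+a}\le(l|\tau|)^{1+\sigma}$ and~\eqref{cond}, we find
\begin{equation}\label{Rbound}
\cR(D_\tau v)\lesssim\jp\tau^3(\Omega|\tau|)^{1+\sigma}(n_1^2\eps_0+\Theta A).
\end{equation}
By~\eqref{holder}, it follows that
$\|G_n\|_\cN\lesssim(\Omega/n)^{1+\sigma}(n_1^2\eps_0+\Theta A)$.

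Lemma~\ref{hf.lem}, together with this bound and~\eqref{commnu}, \eqref{ends}, \eqref{split},
now gives
\[
A\le C\kappa A+C_\kappa\big(n_1^2\eps_0+(\Theta+n_1^{\sigma-1})A\big)
\]
for $n_1\ge n_0$. We choose $\kappa$ small and then $n_1$ large. For $\Theta$ small, this
proves~\eqref{claim}. From now on $n_1$ is fixed and $\Omega\ge8n_1$.

\medskip
\noindent\emph{Step 3: Variation of the truncated energy.}
Write $P=P_\Omega$, $h=h_\Omega$ and $U=Pv$. By~\eqref{veq},
\[
(i\partial_t+\Delta-\nu)U+F(U)=\mathcal E:=F(U)-PF(v)+[P,\nu]v+Pg_\zeta .
\]
Equation~\eqref{veq} also shows that $\Delta U$ is smooth in $t$ with values in $H^{-1}$, so
that $U$ is smooth with values in $H^1$. The function $H(t)=H_{\nu(t)}(U(t))$ therefore satisfies
\[
H'=-(\mathcal E,\partial_tU)+\tfrac12\nu'\delta(U).
\]
Let $\vartheta(t)$ be a cut-off with uniformly bounded derivatives, equal to $1$ on $I$, supported
in $[-1,t_1+1]$, and monotone on each side of $I$. We claim that
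\begin{equation}\label{incr}
\Big|\int\vartheta H'\diff t\Big|\lesssim\Omega\eps_0^2 .
\end{equation}

First, $\|U\|_2^2=P\|v\|_2^2+\|h\|_2^2-\int k_\Omega\|D_\tau v\|_2^2\diff\tau$. We have
$\delta(v)=\delta$ on $[-2,t_1+2]$ and $|\delta(v)|\lesssim\eps$ elsewhere. By~\eqref{diff} and
$2\sigma\le1$,
\begin{equation}\label{massU}
|\delta(U)|\lesssim\Omega\eps_0^2+\Omega^{-2}\eps\varpi\quad\text{on }[-1,t_1+1].
\end{equation}
With~\eqref{nu}, this bounds the contribution of $\nu'\delta(U)$. Next, \eqref{diff} gives
\begin{equation}\label{Ut}
\|\partial_tP_nv\|_{\cS([t,t+1])}\lesssim\Omega^{1+\sigma}\eps_0\quad\text{for }n\approx\Omega .
\end{equation}
By~\eqref{commnu}, the contribution of $[P,\nu]v$ is $O(\Omega^{2\sigma}\eps_0^2)$. So is that of
$Pg_\zeta$, because the separation of the supports of $\vartheta$ and $g_\zeta$ gives
$\|\vartheta Pg_\zeta\|_{\cN([t,t+1])}\lesssim\Omega^{-2}\eps\varpi(t)$.

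It remains to treat $F(U)-PF(v)$. Let $U^\flat=P_{\Omega/8}v$. Each function appearing on the
left of the next estimate is an average of differences $D_{\tau'}v$, against a kernel of width
$1/\Omega$ centred at $0$ or $\tau$. So~\eqref{Rbound} and Jensen's inequality give
\begin{equation}\label{Rall}
\cR(h)+\cR(h_{\Omega/8})+\cR(D_\tau U^\flat)
+\cR\big(\Omega^{-1}\partial_tU^\flat(\cdot-\tau)\big)\lesssim\jp{\Omega\tau}^5\eps_0 .
\end{equation}
By~\eqref{CET}, $F(U)-PF(v)=F(v-h)-F(v)+F'(v)h-G_\Omega$, which is $O(\eps_0)$ in $\cN$. As
$\|\partial_t(U-U^\flat)\|_\cS\lesssim\Omega\eps_0$ by~\eqref{claim}, we may replace
$\vartheta\partial_tU$ by $f=\vartheta\partial_tU^\flat$.

The product $(P_{\Omega/8}\vartheta)\partial_tU^\flat$ has spectrum in $[-\Omega/2,\Omega/2]$, and
$|\vartheta-P_{\Omega/8}\vartheta|\lesssim\Omega^{-2}\varpi$. Hence~\eqref{Ut} yields
\begin{equation}\label{fhigh}
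\tn{(1-P_{\Omega/2})f}\lesssim\eps_0 .
\end{equation}
We now write
\begin{gather*}
F(U)-PF(v)=(1-P)F(v)-F'(U^\flat)h+G,\\
|G|\lesssim|x|^{-b}(|v|+|U|+|U^\flat|)^{\alpha-a}(|h|+|h_{\Omega/8}|)^a|h|,
\end{gather*}
and pair each of the three terms with $f$.

For $G$, we place the last factor $h$ in $\cZ$. The inequality
$|g|^a|f|\le\Omega(|g|+|f|/\Omega)^{1+a}$ and~\eqref{Rall} then give
$|\int(G,f)\diff t|\lesssim\Omega\eps_0^2$.

The function $(1-P)F(v)$ is annihilated by $P_{\Omega/2}$, and it is $O(\eps_0)$ in $\cN+\cY^*$
by~\eqref{CET} and~\eqref{split}. By~\eqref{fhigh}, its contribution is $O(\eps_0^2)$.

Finally, $P_{\Omega/2}h=0$ and $F'$ is symmetric. The remaining term is thus, up to sign, the
pairing of $h$ with
\begin{multline*}
(1-P_{\Omega/2})\big[F'(U^\flat)f\big]\\
=F'(U^\flat)(1-P_{\Omega/2})f-\int k_{\Omega/2}(\tau)\,D_\tau[F'(U^\flat)]\,f(\cdot-\tau)\diff\tau .
\end{multline*}
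By~\eqref{sums}, the splitting~\eqref{split} also holds for $F'(U^\flat)$. So the first term on the
right is $O(\eps_0)$ in $\cN+\cY^*$. The second is $O(\Omega\eps_0)$ in $\cN$, by~\eqref{holder}
and~\eqref{Rall}. Since $\tn h\lesssim\eps_0$, this completes the proof of~\eqref{incr}.

\medskip
\noindent\emph{Step 4: Conclusion.}
Let $z=U-\psi$. By~\eqref{veq},
\[
-\Delta z=i\partial_tU-P(\nu v-\psi)+P\big(F(v)-F(\psi)\big)-Pg_\zeta .
\]
For $t\in[-1,0]$, we use~\eqref{init} in the part $|\tau|\le1$ of each convolution. In the part
$|\tau|>1$, both $v-\psi$ and $\nu-1$ are $O(\eps\jp\tau)$, and the decay of $k$ gains a factor
$\Omega^{-2}$. Hence $\|z\|_{\cS([-1,0])}\lesssim\eps_0$ and
$\|\Delta z\|_{\cN([-1,0])}\lesssim\Omega\eps_0$. Pairing these bounds and using~\eqref{expand}, we
get
\[
\int_{-1}^0|H|\diff t\lesssim\int_{-1}^0\|z\|_{H^1}^2\diff t+\eps_0^2\lesssim\Omega\eps_0^2 .
\]
An integration by parts in~\eqref{incr} now provides $t\in[t_1,t_1+1]$ such that
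$H(t)\le C\Omega\eps_0^2$. At this time,
$\|U-\psi_{\lambda_+}\|_2+|\nu-\lambda_+^{-2}|\lesssim\eps$. Lemma~\ref{coer.lem}, \eqref{massU} and
the bound $\|h(t)\|_2\lesssim\eps_0$ give
\[
\dist(u(t),\cG)^2\lesssim\lambda_+^2\Omega\eps_0^2 .
\]
Since $|t-t_1|\lesssim\lambda_+^2$, the same bound holds at time $t_1$, by~\eqref{stab} and scaling.
As $e(t_1)^2\lesssim\dist(u(t_1),\cG)^2+|\delta|$, the proposition follows.
\end{proof}

\section{Proof of Theorems~\ref{main.thm} and~\ref{L2.thm}}\label{proof.sec}

Both theorems are consequences of the following estimate.

\begin{proposition}\label{key.prop}
Let $u$ satisfy~\eqref{near} on a compact interval $I$. Then, at both endpoints of $I$,
\[
d\lesssim\big(\delta_+^{1/2}+|I|_s^{-1}\big)^{2\theta}.
\]
\end{proposition}

\begin{proof}
By the symmetry $u\mapsto\bar u(-t)$, it suffices to consider the right endpoint. Let
$\eps_0=\delta_+^{1/2}+|I|_s^{-1}$. Since $d\lesssim1$, we may assume that $\eps_0$ is small. We may
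also shorten $I$ from the left so that $|I|_s=1/\eps_0$.

\medskip
\noindent\emph{Step 1: A time at which $e\lesssim\eps_0$.}
Let $s$ range over $[-2s_*,2s_*]$, with $s_*=1/(4\eps_0)$. By Lemma~\ref{local.lem}(ii), we have
$|\beta|\le\beta_0$ on $[-s_*,s_*]$. By~\eqref{riccati}, the function $g(s)=\int_{-s}^se^2$ satisfies
\[
g\lesssim\sqrt{g'}+\eps_0\quad\text{on }[0,s_*].
\]
Either $g(s_*/2)\lesssim\eps_0$, or $g'\gtrsim g^2$ on $[s_*/2,s_*]$. In the second case, integration
gives $g(s_*/2)\lesssim1/s_*$. So $g(s_*/2)\lesssim\eps_0$ in both cases, and there is a time at which
$e\lesssim\eps_0$. By time translation and scaling, we assume that this time is $t=0$ and that
$\lambda(0)=1$.

\medskip
\noindent\emph{Step 2: Choice of the parameters.}
Suppose first that $p>3/2$. We fix $\rho$ so that $a+1/\rho>1$. This is automatic if $N=1$, where
$a=1$, and it holds for $\rho$ close to $2$ if $N\ge2$. We let $\Omega$ be a large constant and set
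$\eps=\Omega^{1+\sigma}\eps_0$. Then $\Theta=C_\Omega\eps_0^{a-\iota}$ and
$\Theta\eps^{1-1/\rho}=C_\Omega'\eps_0^{a+1/\rho}$, so~\eqref{cond} holds for small $\eps_0$.

Suppose now that $p\le3/2$, so that $N\ge2$ and $a=\sigma=\alpha$. We set $\eps=\eps_0^{2\theta}$ and
take $\Omega\approx\eps_0^{2\theta-1+\iota}$. In the limit $\rho\to2$, $\iota\to0$, the exponents of
$\eps_0$ in $\eps$, in $\Theta\eps^{1-1/\rho}$ and in $\Omega^{1+\sigma}\eps_0$ are respectively
\[
2\theta,\qquad\theta(1+2\alpha),\qquad2\theta(1+\alpha)-\alpha .
\]
The third is strictly smaller than the other two, because $\theta<\alpha\le1/2$. We may thus fix
$\rho$ close to $2$ so that~\eqref{cond} holds for small $\eps_0$, and so that $\Theta\to0$ and
$\Omega\to\infty$ as $\eps_0\to0$.

In both cases, $\eps$, $\Theta$, $1/\Omega$ and $\Omega\eps_0/\eps$ can be made smaller than any
prescribed constant. Once this is done, $\eps\lesssim\eps_0^{2\theta}$.

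\medskip
\noindent\emph{Step 3: Two frames.}
For $t\ge0$ and $j=1,2$, let $\lambda^{(j)}$, $\beta^{(j)}$ and $e^{(j)}$ refer to the frame
$\ell_j(t)=1+j\eps_0t$. By~\eqref{param}, $\lambda^{(j)}(0)=1$, $e^{(j)}(0)\lesssim\eps_0$, and
\begin{equation}\label{wronsk}
\lambda^{(2)}\le\lambda^{(1)}\le2\lambda^{(2)},\qquad
\beta^{(1)}-\beta^{(2)}=\eps_0\,\lambda^{(1)}\lambda^{(2)} .
\end{equation}
Let $e^*=\max\{e^{(1)},e^{(2)}\}$, and suppose that $e^*\le\eps$ on $[0,t]\subset I$. We apply
Proposition~\ref{energy.prop} in each frame and use~\eqref{wronsk}:
\[
e^*(t)^2\lesssim\Omega\eps_0^2\,\lambda^{(1)}(t)\lambda^{(2)}(t)
=\Omega\eps_0\big(\beta^{(1)}(t)-\beta^{(2)}(t)\big)\lesssim\Omega\eps_0\,e^*(t).
\]
The constants do not depend on $\Omega$, and so $e^*(t)\le C\Omega\eps_0\le\eps/2$. By continuity,
$e^*\le\eps$ up to the right endpoint of $I$. At that time, $d\le\eps\lesssim\eps_0^{2\theta}$.
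\end{proof}

\begin{proof}[Proof of Theorem~\ref{L2.thm}]
(i) We may assume $\eta_1\le\eta$. Suppose that $\dist(u(t),\cM)$ reaches the value $\eta_1$, and let
$J$ be the interval between $0$ and the first time at which this happens, in either direction. We have
$d(0)\lesssim\sqrt{\eta_2}$, and $d$ changes by a bounded factor on each unit interval in $s$. Hence
$\delta_+^{1/2}+|J|_s^{-1}\to0$ as $\eta_2\to0$, uniformly in $u$. For small $\eta_2$ this contradicts
Proposition~\ref{key.prop}.

(ii) By (i), we can choose $\eta_0$ so that~\eqref{near} holds on the whole interval of existence. If
$u$ fails to scatter in one direction, then its $\cZ$ norm is infinite in that direction, and so is the
range of $s$, by Lemma~\ref{local.lem}(i). Every $t\in I$ is then an endpoint of compact intervals of
arbitrarily large length in $s$. Proposition~\ref{key.prop} gives
\begin{equation}\label{final}
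\big(\|w(t)\|_2^2+|\delta|\big)^{1/2}=d(t)\lesssim\delta_+^\theta\quad\text{for all }t\in I .
\end{equation}
This excludes $\delta<0$ and proves the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
We have $\delta\ge0$ by~\eqref{GN}. If $\delta$ is larger than a fixed $\delta_0>0$,
then~\eqref{main.eq} follows from the triangle inequality. So we assume that $\delta\le\delta_0$, with
$\delta_0$ small.

\medskip
\noindent\emph{Step 1: Distance to $\cM$.}
We use the following compactness result~\cite[Proposition~5]{cg}. If $\|f_n\|_2\to\|\psi\|_2$,
$\|\nabla f_n\|_2\to\|\nabla\psi\|_2$ and $\limsup E(f_n)\le0$, then a subsequence of $(f_n)$ converges
in $H^1$ to $e^{i\gamma}\psi$ for some $\gamma$.

Let $\mu(t)=\|\nabla\psi\|_2/\|\nabla u(t)\|_2$, which tends to $0$ as $t\uparrow T$. The function
$\mu^{N/2}u(t,\mu\,\cdot)$ has the same gradient norm as $\psi$, has mass excess $\delta$, and has energy
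$\mu^2E(u_0)\to0$. Hence, if $\delta_0$ is small enough, independently of $u$,
\[
\inf_\gamma\|u(t)-e^{i\gamma}\psi_{\mu(t)}\|_2\le\min\{\eta_0,\|\psi\|_2/2\}
\quad\text{for $t$ close to $T$.}
\]
In particular, $u(t)$ has no limit in $L^2$ as $t\uparrow T$, so $T$ is also the maximal time of $u$ as an
$L^2$ solution. We apply the proof of Theorem~\ref{L2.thm}(ii) with an initial time close to $T$. It shows
that~\eqref{near} and~\eqref{final} hold on $[0,T)$, and that $s\to\infty$ as $t\uparrow T$.

\medskip
\noindent\emph{Step 2: The quadratic phase.}
Let $d_*=\sup_{[0,T)}d\lesssim\delta^\theta$, and note that $\delta\le d_*^2$. In the frame $\ell=T-t$, the
parameter $\beta$ becomes $\wt\beta=\beta+\lambda^2/(T-t)$. By Lemma~\ref{local.lem}(ii),
$\wt\beta\le\beta_0$ at all times.

Suppose that $\beta_1:=\wt\beta(s_1)>C_1d_*$ for some $s_1$, where $C_1$ is a large constant. As long as
$\wt\beta\ge\beta_1/2$ after $s_1$, inequality~\eqref{riccati} gives
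\[
\wt\beta(s)\ge\tfrac34\beta_1+\tfrac c8\beta_1^2(s-s_1).
\]
This therefore holds for all $s\ge s_1$, which contradicts $\wt\beta\le\beta_0$. Thus $\wt\beta\le C_1d_*$.

Now fix $t\in[0,T)$ and let $\beta'=\min\{\beta,-\lambda^2/(T-t)\}$. Then $|\beta-\beta'|\le C_1d_*$, and
$\beta'=-\lambda^2/(T'-t)$ for some $T'\in(t,T]$. With $\lambda_0=(T'-t)/\lambda$ and a suitable $\gamma_0$,
\[
S_{T',\lambda_0,\gamma_0}(t,x)=\lambda^{-N/2}e^{i\gamma+i\beta'|y|^2/4}\psi(y),\qquad y=x/\lambda .
\]
Comparing with~\eqref{decomp}, we conclude that
\[
\|u(t)-S_{T',\lambda_0,\gamma_0}(t)\|_2\lesssim\|w\|_2+|\beta-\beta'|\lesssim\delta^\theta .\qedhere
\]
\end{proof}

It remains to show that the exponent $1/2$ cannot be improved.

\begin{proposition}\label{sharp.prop}
For all $N\ge1$ and $0<b<\min\{2,N\}$, there exist $c>0$ and finite time blow-up solutions in $H^1$, with
$\delta(u_0)>0$ arbitrarily small, such that $\dist(u_0,\cM)\ge c\,\delta(u_0)^{1/2}$.
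\end{proposition}

\begin{proof}
Fix an odd function $f\in C_0^\infty(\rn)$ with $\|f\|_2=1$, and let $u_0=(1+K\eps^2)\psi+\eps f$. The
elements of $\cM$ are even, so $\dist(u_0,\cM)\ge\eps$. As $\eps\to0$, we have
$\delta(u_0)=(1+2K\|\psi\|_2^2+o(1))\eps^2$, and~\eqref{expand} gives
\[
E(u_0)=H_1(u_0)-\tfrac12\delta(u_0)=\tfrac12\big((Lf,f)-1-2K\|\psi\|_2^2+o(1)\big)\eps^2 .
\]
We fix $K>0$ so large that $E(u_0)<0$ for all small $\eps$. Since $xu_0\in L^2$, the virial identity
$\frac{\mathrm{d}^2}{\mathrm{d}t^2}\|xu\|_2^2=16E(u_0)$ (see~\cite[Section~4]{cg}) shows that $u$ blows up
in finite time.
\end{proof}

\begin{remark}
The threshold $p=3/2$ comes only from the second condition in~\eqref{cond}. For $p\le2$, a perturbation of
size $\eps$ creates a high frequency source which we bound by $\eps^p$. This source acts during a rescaled
time $1/\eps$ and adds up essentially in $L^2_t$. The total, $\eps^{p-1/2}$, is negligible compared with
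$\eps$ exactly when $p>3/2$.
\end{remark}

\end{document}
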